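\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Classification of almost torically maximal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple Harnack curves exist for every Newton polygon, and are characterised by having a totally real logarithmic Gau{\ss} map. We classify the torically non-singular hypersurfaces of $(\C^*)^n$, $n\ge3$, with the same property. They exist exactly when the lattice points of the Newton polytope affinely generate $\Z^n$ and fall into only $n+1$ classes modulo $2$. We list these polytopes, and show that each determines the hypersurface up to deformation and changes of signs.
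\end{abstract}

\maketitle

\section{Introduction}

A non-singular real curve in $(\C^*)^2$ transverse to the toric boundary is a simple Harnack curve if and only if its logarithmic Gau{\ss} map is totally real \cite{Mik00,PR11}. Such curves exist for every Newton polygon, and the polygon determines their topology. The study of higher dimensional analogues goes back to \cite[Section 3.4]{Mik01}. Brugall\'e, Mikhalkin, Risler and Shaw \cite{BMRS} proved that only hyperplanes occur, provided that the toric closure of the hypersurface is non-singular. This proviso is a strong restriction on the Newton polytope. We remove it, find infinitely many further hypersurfaces in every dimension, and classify them all.

\medskip

Let $\Delta\subset\R^n$ be an $n$-dimensional lattice polytope, with lattice volume $\Vol(\Delta)$ and toric variety $\Tor(\Delta)$, and put $A=\Delta\cap\Z^n$. A real polynomial $P=\sum_{m\in A}c_mz^m$ defines a hypersurface $X\subset(\C^*)^n$, with real part $\R X$ and closure $\overline X\subset\Tor(\Delta)$. The truncation of $P$ to a face $F$ of $\Delta$ is denoted by $P_F$. The following notions are those of \cite{BMRS}.

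\begin{defi}
The hypersurface $X$ is \emph{torically non-singular} with Newton polytope $\Delta$ if for every face $F$, including the vertices and $\Delta$ itself, $P_F$ and $dP_F$ have no common zero in $(\C^*)^n$. Its \emph{logarithmic Gau{\ss} map} is then
$$\gamma_X:X\to\CP^{n-1},\qquad z\mapsto\Big[z_1\frac{\partial P}{\partial z_1}:\dots:z_n\frac{\partial P}{\partial z_n}\Big].$$
It is \emph{almost torically maximal} if moreover $\gamma_X^{-1}(u)\subset\R X$ for all $u\in\RP^{n-1}$ outside a subset of positive codimension.
\end{defi}

We write $\cN(\Delta)\subset\R^A$ for the open set of polynomials satisfying the first condition, and $\cM(\Delta)\subset\cN(\Delta)$ for the set of those satisfying both. A real map is \emph{totally real} if every preimage of a real point is real.

By \cite[Theorems 1.5 and 1.6]{BMRS}, an almost torically maximal hypersurface with $n\ge3$ is a hyperplane in two situations: when $\Tor(\Delta)=\CP^n$, and when it is \emph{torically maximal}, meaning that $\overline X$ is non-singular and the extension of $\gamma_X$ to $\overline X$ is totally real. One family of examples with singular closure, for which $n=3$ and $\Vol(\Delta)=2$, is given in \cite[Section 4]{BMRS}.

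\begin{defi}
The \emph{parity classes} of $\Delta$ are the non-empty intersections of $A$ with the cosets of $2\Z^n$. We call $\Delta$ \emph{admissible} if $A$ affinely generates $\Z^n$ and there are exactly $n+1$ parity classes.
\end{defi}

Three constructions are needed to list these polytopes. The \emph{join} of $\Delta$ and $\Delta'$ is the convex hull of $\Delta\times\{0\}\times\{0\}$ and $\{0\}\times\Delta'\times\{1\}$. The \emph{suspension} of $\Delta$ at a lattice point $b\in\Delta$ is the convex hull of $\Delta\times\{0\}$ and the two points $(b,\pm1)$. Finally, for $k\ge3$ let $(e_i)_{i\in\Z/k\Z}$ be the standard basis of $\Z^k$, and let $K_k$ be the $(k-1)$-dimensional simplex with vertices $2e_{i+1}-e_i$. Its lattice volume is $2^k-1$. For instance, $K_3$ is the Newton triangle of the Klein quartic.

\begin{thm}\label{thm:polytopes}
For a lattice polytope $\Delta$ of dimension $n\ge3$, the following are equivalent.
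\begin{enumerate}
\item There is an almost torically maximal hypersurface with Newton polytope $\Delta$.
\item The polytope $\Delta$ is admissible.
\item Up to an affine lattice isomorphism, $\Delta$ is obtained from a join of points, lattice segments and simplices $K_k$ by a finite, possibly empty, sequence of suspensions.
\end{enumerate}
\end{thm}

As for curves, the polytope determines the hypersurface up to deformation and changes of signs.

\begin{thm}\label{thm:unique}
Let $\Delta$ be admissible of dimension $n\ge3$. Then $\cM(\Delta)$ is the union of exactly $2^{n+1}$ connected components of $\cN(\Delta)$, which are permuted transitively by the substitutions $P\mapsto\pm P(\pm z_1,\dots,\pm z_n)$. On one of these components all the coefficients $c_m$, $m\in A$, are positive, and this component contains
$$\sum_{m\in A}e^{-t|m|^2}z^m$$
for all large $t$. In particular, the topological type of $((\R^*)^n,\R X)$ is the same for all $P\in\cM(\Delta)$.
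\end{thm}

Conversely, these hypersurfaces can be recognised from their topology. Let $A_0,\dots,A_n$ be the parity classes of an admissible polytope. For $S\subset\{0,\dots,n\}$, let $P^S$ be obtained from $P$ by changing the sign of $c_m$ for all $m\in\bigcup_{i\in S}A_i$, and put
$$N_S=\{z\in\R_{>0}^n : P^S(z)\le0\}.$$

\begin{thm}\label{thm:topology}
Let $\Delta$ be admissible of dimension $n\ge3$, and let $P\in\cN(\Delta)$. Then
$$\Big|\sum_{S}(-1)^{|S|}\chi(N_S)\Big|\le\Vol(\Delta),$$
with equality if and only if $X$ is almost torically maximal. In that case $X$ is maximal in the sense of Smith--Thom: the sums of the $\Z/2\Z$ Betti numbers of $\R X$ and of $X$ both equal $\Vol(\Delta)+2^n-2$.
\end{thm}

The classification also gives a sharp form of the non-existence results of \cite{BMRS}, in which $\overline X$ need only be non-singular in codimension $2$.

\begin{thm}\label{thm:sing}
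Let $n\ge3$ and let $X\subset(\C^*)^n$ be almost torically maximal. Then either $\Tor(\Delta)=\CP^n$ and $\overline X$ is a hyperplane, or the singular locus of $\overline X$ has codimension exactly $2$ in $\overline X$.
\end{thm}

We now comment on the proofs and on related work. The argument of \cite{BMRS} rests on the fact that $\R\overline X$ covers $\RP^{n-1}$, which is a consequence of a theorem of Kummer and Shamovich \cite{KS}. For singular $\overline X$ this covering may be branched. We use the same theorem only to define a topological degree. The main step is then to show that a backward heat flow carries almost every element of $\cM(\Delta)$ to the tropical limit without leaving $\cM(\Delta)$. Its one variable prototype is Laguerre's classical theorem that $(q^{k^2})_{k\ge0}$ is a multiplier sequence for $0<q<1$.

In the tropical limit, the generic fibres of $\gamma_X$ were studied by Bertrand, L\'opez de Medrano and Risler \cite{BLR}. Our parity condition comes from the special fibres associated with the bounded edges of the tropical hypersurface; compare \cite{LR} for curves. The existence proof follows an idea of Soprunova and Sottile \cite{SS}, who computed degrees of maps from oriented real toric varieties by means of balanced triangulations.

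For the counterparts of Theorem \ref{thm:unique} when $n=2$, see \cite{KO,Ola} on deformations and \cite{Nis} on the coefficients. Toric non-singularity is part of the definition and is assumed throughout. Without it every real reduced $A$-discriminant would be an example \cite{Kap}, as pointed out by Lang \cite{Lang}, and we make no claim about that larger class.

\section{The logarithmic Gau{\ss} map in families}\label{sec:families}

We assume $n\ge3$ in this section. It is convenient to homogenise. We identify $m\in\Z^n$ with $(1,m)\in M=\Z^{n+1}$. Points of the torus $\T=\Hom(M,\C^*)$ are written $x=(z_0,z)$, so that $x^m=z_0z^m$ for $m\in A$. Define $\Phi_P:\T\to M\otimes\C$ by
$$\Phi_P(x)=\sum_{m\in A}c_mx^m\,m=z_0\Big(P,\ z_1\frac{\partial P}{\partial z_1},\dots,z_n\frac{\partial P}{\partial z_n}\Big).$$
This map extends to the affine toric variety $U=\operatorname{Spec}\C[\R_{\ge0}\Delta\cap M]$, which is the cone over $\Tor(\Delta)$. Let $H\subset M\otimes\C$ be the hyperplane on which the first coordinate vanishes.

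\begin{lem}\label{lem:finite}
Let $P\in\cN(\Delta)$. Then $\Phi_P:U\to M\otimes\C$ is finite of degree $\Vol(\Delta)$, and $\gamma_X$ extends to a finite map $\overline\gamma_X:\overline X\to\CP^{n-1}$ of the same degree. Each of these two maps is totally real as soon as its fibres over a dense set of real points are real.
\end{lem}

\begin{proof}
On the orbit of $U$ corresponding to a face $F$, the map $\Phi_P$ coincides with $\Phi_{P_F}$. It takes values in the linear span of $F$, and it does not vanish because $P\in\cN(\Delta)$. So the homogeneous map $\Phi_P$ vanishes only at the apex of $U$, and is therefore finite. Its degree is $\Vol(\Delta)$, since the Hilbert polynomial of $U$ is the Ehrhart polynomial of $\Delta$.

The pull-back of $\mathbb P(H)$ under the induced map $\Tor(\Delta)\to\CP^n$ is the reduced divisor $\overline X$, and the restriction of this map to $\overline X$ extends $\gamma_X$.

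A finite map from a pure dimensional variety to a manifold of the same dimension is open. Hence if one non-real point has a real image, then all nearby real points have a non-real preimage.
\end{proof}

In particular, the fibres of both maps have at most $\Vol(\Delta)$ points. If $P\in\cM(\Delta)$, then restricting $\overline\gamma_X$ to an orbit shows that each $P_F$ with $\dim F\ge1$, seen as a polynomial in $\dim F$ variables, has a totally real logarithmic Gau{\ss} map. We also obtain, for $P\in\cN(\Delta)$,
\begin{equation}\label{eq:real}
P\in\cM(\Delta)\iff \Phi_P^{-1}(u)\cap\T\subset\R\T\ \text{ for every real } u\in H\setminus\{0\}.
\end{equation}

The next statement is the local form of \cite[Theorem 2.19]{KS}. We include a short proof.

\begin{thm}[Kummer--Shamovich]\label{thm:KS}
If a finite holomorphic germ $\phi:(\C^d,0)\to(\C^d,0)$ is real and totally real, then $d_0\phi$ is invertible.
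\end{thm}

\begin{proof}
Let $v\ne0$ be a real vector. A branch of the curve $\phi^{-1}(\C v)$ has a parameterisation $\xi(s)=\sum_{j\ge1}\xi_js^j$ with $\phi(\xi(s))=s^kv$ for some $k\ge1$. The point $\xi(s)$ is real when $\arg s$ is $0$ or $\pi/k$. Thus $\xi_j=0$ unless $k$ divides $j$, and so $v=d_0\phi(\xi_k)$.
\end{proof}

\begin{prop}\label{prop:chambers}
The set $\cM(\Delta)$ is a union of connected components of $\cN(\Delta)$.
\end{prop}

\begin{proof}
Let $B\subset\cN(\Delta)$ be an open ball containing some $P_0\in\cM(\Delta)$. It suffices to show that $B\subset\cM(\Delta)$. For $P\in B$, let $X_P^\circ$ be the part of $\overline X_P$ lying in the orbits of codimension at most $1$. It is non-singular. Put
$$Z=\{(z,P):P\in B,\ z\in\R X^\circ_P\},\qquad \Gamma(z,P)=(\overline\gamma_{X_P}(z),P)\in\RP^{n-1}\times B.$$
In a fixed toric resolution of $\Tor(\Delta)$, the closures of the $X_P$ are non-singular and transverse to all orbits, and $X_P^\circ$ is a union of the resulting strata. By Ehresmann's theorem for normal crossing divisors, $Z\to B$ is a trivial fibration.

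The Jacobian of $\Gamma$ is a section of the real line bundle
$$\Hom\big(\det TZ,\ \Gamma^*\det T(\RP^{n-1}\times B)\big).$$
By Theorem \ref{thm:KS} it has no zero on the fibre of $Z$ over $P_0$, so it orients the bundle along that fibre. This orientation extends to $Z$, and comparing it with the Jacobian attaches a sign to every regular point of $\Gamma$.

Let $W\subset\RP^{n-1}$ be the set of directions which are not parallel to any face of $\Delta$ of dimension at most $n-2$. It is the complement of finitely many subspaces of codimension at least $2$, hence connected. All preimages of $W$ in $\overline X_P$ lie in $X_P^\circ$, so $\Gamma$ is proper over $W\times B$. The signed number of preimages is therefore the same for all regular values in $W\times B$. Over $P_0$ it equals $\Vol(\Delta)$.

Hence for any $P\in B$, a generic real direction has at least $\Vol(\Delta)$ real preimages under $\overline\gamma_{X_P}$, and consequently no others.
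\end{proof}

Given a positive definite quadratic form $Q$ on $\R^n$, consider the flow
\begin{equation}\label{eq:flow}
P_t=\sum_{m\in A}c_me^{-tQ(m)}z^m .
\end{equation}
In logarithmic coordinates this is a backward heat flow.

\begin{prop}\label{prop:flow}
For all $P\in\cM(\Delta)$ outside a set of measure zero, we have $P_t\in\cM(\Delta)$ for every $t\ge0$.
\end{prop}

\begin{proof}
For each face $F$ of dimension $k\ge1$, we choose affine lattice coordinates on $F$ and regard $P_F$ as a function on $(\C^*)^k$. The variety
$$I_F=\{(P,p)\in\C^A\times(\C^*)^k : P_F(p)=0,\ d_pP_F=0\}$$
is a vector bundle of rank $|A|-k-1$ over $(\C^*)^k$, so it is non-singular of dimension $|A|-1$. The kernel of the differential of $I_F\to\C^A$ at $(P,p)$ is the kernel of the Hessian of $P_F$ at $p$. By generic smoothness \cite[Proposition III.10.6]{Har}, the polynomials for which some $P_F$ has a singular zero with degenerate Hessian lie in an algebraic set of codimension at least $2$. The trajectories through its real points sweep out a set of measure zero in $\R^A$. Let $P\in\cM(\Delta)$ lie outside this set.

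By Proposition \ref{prop:chambers}, it is enough to show that $P_t$ stays in $\cN(\Delta)$. Otherwise let $t_0>0$ be the first time with $P_{t_0}\notin\cN(\Delta)$. Then $P_t\in\cM(\Delta)$ for $0\le t<t_0$. The coefficients at the vertices never vanish, so there is a face $F$ of dimension $k\ge1$ such that $(P_{t_0})_F$ has a singular zero $p$. Put
$$g_t(\xi)=(P_t)_F(p_1e^{\xi_1},\dots,p_ke^{\xi_k}).$$
By the choice of $P$, the Hessian matrix $G$ of $g_{t_0}$ at $0$ is invertible.

Take any $u\in\R^k$ with $u^TG^{-1}u\ne0$. For $(s,t)\in\C\times\R$ near $(0,t_0)$, the equation $\nabla g_t(\xi)=su$ has a unique small solution $\xi(s,t)$. Since the $s$-derivative of $g_t(\xi(s,t))$ is $s\,u^T(\operatorname{Hess}g_t)^{-1}u$, we can write
$$g_t(\xi(s,t))=\kappa(t)+s^2\theta(s,t),\qquad \theta(0,t_0)=\tfrac12u^TG^{-1}u,$$
with $\theta$ analytic. Here $\kappa(t)$ is the value of $g_t$ at its critical point near $0$. It does not depend on $u$, it vanishes at $t_0$, and it is non-zero for $t<t_0$.

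For $t$ slightly less than $t_0$, the right-hand side has a zero $s(t)\ne0$, with $s(t)\to0$ as $t\to t_0$. The point $pe^{\xi(s(t),t)}$ is a zero of $(P_t)_F$ with logarithmic Gau{\ss} image $[u]$, so it is real. In the limit we find that $p$ is real. It follows that $g_t$, $G$, $\xi(s(t),t)$ and $s(t)$ are real. Hence for $t$ slightly less than $t_0$, the number
$$\kappa(t)=-s(t)^2\,\theta(s(t),t)$$
has sign opposite to that of $u^TG^{-1}u$. As $u$ was arbitrary, $G$ is definite. Replacing $P$ by $-P$ if necessary, we may assume that $G$ is positive definite. Then $\kappa(t)<0$ for $t$ slightly less than $t_0$, and so $\kappa'(t_0)\ge0$.

On the other hand, $Q|_F$ is a polynomial of degree $2$ whose quadratic part $(q_{ij})$ is positive definite, and $\partial_tg_t=-Q|_F(\partial_\xi)\,g_t$. Since $g_{t_0}$ and its gradient vanish at $0$, we get
$$\kappa'(t_0)=\partial_tg_t(0)\big|_{t=t_0}=-\sum_{i,j}q_{ij}G_{ij}<0,$$
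which is a contradiction.
\end{proof}

\section{Admissible polytopes}\label{sec:polytopes}

The subdivision of $\Delta$ \emph{induced} by $Q$ is the projection of the lower boundary of the convex hull of the points $(m,Q(m))$, $m\in A$. Since $Q$ is strictly convex, every point of $A$ is a vertex of this subdivision, and the cells contain no lattice points besides their vertices. We identify a simplex with its set of vertices.

\begin{lem}\label{lem:generic}
A generic positive definite form $Q$ induces a triangulation.
\end{lem}

\begin{proof}
The vertices of a cell which is not a simplex contain a minimal affinely dependent set $C$. Its relation $\sum_{C}\lambda_mm=0$ in $M$ then satisfies $\sum_C\lambda_mQ(m)=0$. There are finitely many sets $C$, so it suffices to check that this linear condition on $Q$ is non-trivial.

As $|C|\ge3$, two coefficients $\lambda_{a},\lambda_{b}$ have the same sign. Choose an affine function $\ell$ vanishing on $C\setminus\{a,b\}$ with $\ell(a)=1$. Then $\sum_C\lambda_m\ell(m)^2\ne0$, so the quadratic part of $\ell^2$ violates the condition.
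\end{proof}

For a linear form $\ell:M\to\R$, the substitution $x^m\mapsto e^{t\ell(m)}x^m$ is a real automorphism of $\T$ preserving each orthant. It transforms $\Phi_{P_t}$ into
\begin{equation}\label{eq:rescale}
\Psi_t(x)=\sum_{m\in A}c_me^{-t\nu(m)}x^m\,m,\qquad \nu=Q-\ell .
\end{equation}
If $\sigma$ is a maximal simplex of the induced triangulation, let $\ell_\sigma$ be the linear form equal to $Q$ on $\sigma$. For $\ell=\ell_\sigma$ we have $\nu>0$ on $A\setminus\sigma$. Therefore, locally uniformly on $\T$ as $t\to\infty$,
\begin{equation}\label{eq:limit}
\Psi_t(x)\longrightarrow\sum_{m\in\sigma}c_mx^m\,m .
\end{equation}

\begin{prop}\label{prop:necessary}
Let $n\ge3$ and let $Q$ induce a triangulation. Suppose that $c_m\ne0$ for all $m\in A$, and that $P_t\in\cM(\Delta)$ for all large $t$. Then $\Delta$ is admissible, and the sign of $c_m$ is constant on each parity class.
\end{prop}

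\begin{proof}
We first show that every maximal simplex $\sigma$ is a basis of $M$. Let $u=\sum_{m\in\sigma}u_mm$, where the $u_m$ are non-zero real numbers with sum $0$. Then $u\in H$. By \eqref{eq:limit}, the system $\Psi_t=u$ converges to
$$c_mx^m=u_m\qquad(m\in\sigma).$$
The solutions of the limit system form a coset of the finite group $D=\Hom(M/\Z\sigma,\C^*)$. They are non-degenerate, so they are limits of solutions of $\Psi_t=u$, and by \eqref{eq:real} they are real. Thus $D$ is contained in $\Hom(M,\pm1)$, and is the kernel of the restriction homomorphism
$$\Hom(M,\pm1)\to\{\pm1\}^\sigma.$$
The signs of the $u_m$ can be any non-constant pattern. So the image has at least $2^{n+1}-2>2^n$ elements, and the homomorphism is bijective. Hence $D$ is trivial, as claimed.

Next let $\sigma=\rho\cup\{a\}$ and $\sigma'=\rho\cup\{a'\}$ be maximal simplices with a common facet $\rho$. Both are bases, so there is a linear form $h:M\to\Z$ with $h|_\rho=0$, $h(a)=1$ and $h(a')=-1$. Moreover
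$$a+a'=\sum_{m\in\rho}\lambda_mm,\qquad\lambda_m\in\Z.$$
Choose $\ell$ in \eqref{eq:rescale} so that $\nu|_\rho=0$ and $\nu(a)=\nu(a')=:\delta$. As $\sigma$ and $\sigma'$ are cells of the triangulation, $\nu>\delta h$ on $A\setminus\sigma$ and $\nu>-\delta h$ on $A\setminus\sigma'$. It follows that $\delta>0$, and that $\nu>\delta|h|$ on $A\setminus(\sigma\cup\sigma')$.

Now take $u=\sum_{m\in\rho}u_mm$, again with non-zero real $u_m$ of sum $0$. Write the system $\Psi_t=u$ in the basis $\sigma$, and multiply its $a$-component, which reads $h(\Psi_t)=0$, by $e^{t\delta}$. As $t\to\infty$, the resulting system converges locally uniformly to
$$c_mx^m=u_m\quad(m\in\rho),\qquad c_ax^a-c_{a'}x^{a'}=0 .$$
Given the other equations, the last one is equivalent to
\begin{equation}\label{eq:wall}
(c_ax^a)^2=c_ac_{a'}\prod_{m\in\rho}\Big(\frac{u_m}{c_m}\Big)^{\lambda_m}.
\end{equation}
The two solutions are non-degenerate, hence real as before. So the right-hand side of \eqref{eq:wall} is positive for every non-constant pattern of signs of the $u_m$.

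Since $|\rho|=n\ge3$, the sign of any given $u_m$ can be changed while two others are kept of opposite signs. Therefore every $\lambda_m$ is even. We conclude that $a\equiv a'$ modulo $2M$, and that $c_ac_{a'}>0$.

Any two maximal simplices are linked by a chain of adjacent ones. Hence the set
$$\{(m\bmod 2M,\ \operatorname{sign}c_m):m\in\sigma\}$$
does not depend on $\sigma$. The proposition follows, because $\sigma$ is a basis of $M$ and each point of $A$ is a vertex of some $\sigma$.
\end{proof}

The rest of this section is combinatorial, and holds in any dimension.

\begin{prop}\label{prop:list}
A lattice polytope is admissible if and only if it has the form described in Theorem \ref{thm:polytopes}(3).
\end{prop}

\begin{proof}
Points and segments are admissible. The lattice points of a join are those of its factors, and a suspension adds two lattice points which form one new parity class. So both operations preserve admissibility.

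Consider $K_k$. Each $e_j$ is the midpoint of two of the $2k$ points $e_i$, $2e_{i+1}-e_i$. It is thus not a vertex of their convex hull, and this hull is $K_k$. A lattice point $\sum\mu_i(2e_{i+1}-e_i)$ of $K_k$ which is not a vertex has coordinates $2\mu_{i-1}-\mu_i>-1$ with sum $1$, so it is one of the $e_j$. Hence $K_k$ is admissible, with parity classes $\{e_i,2e_{i+1}-e_i\}$.

Conversely, let $\Delta$ be admissible, with parity classes $A_0,\dots,A_n$. As $A$ generates $M$, their residues form a basis of $M/2M$.

We claim that each $A_i$ lies on a line. If not, take a triangle of minimal area with vertices in $A_i$. It contains no other point of their coset of $2M$. So its vertices are $a$, $a+2v$, $a+2w$, where $v,w$ is a basis of the lattice of integer vectors parallel to the triangle. The points $a$, $a+v$, $a+w$, $a+v+w$ of $A$ then have four distinct residues with sum zero, which is impossible.

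Thus $A_i$ is an arithmetic progression whose step is twice a primitive vector. When $|A_i|\ge2$, the midpoints of its consecutive points belong to a single class $A_{f(i)}$, with $f(i)\ne i$. If $|A_i|\ge3$, then $A_{f(i)}$ has two points on the line of $A_i$, so that $f(f(i))=i$. Whenever $f(f(i))=i$, the lines of $A_i$ and $A_{f(i)}$ share a point of each class. They therefore coincide, and $A_i\cup A_{f(i)}$ is the set of lattice points of a segment.

Starting from any index and iterating $f$, we reach either a class with one point or a cycle of $f$. Call the number of steps needed the \emph{depth} of the index. We choose $e_i\in A_i$ as follows.
\begin{itemize}
\item If $|A_i|=1$, there is no choice.
\item For a cycle of length $2$, we take two consecutive lattice points of the corresponding segment.
\item Along a cycle of length at least $3$, all classes have two points, and we let $e_{f(i)}$ be the midpoint of $A_i$. Then $A_i=\{e_i,2e_{f(i)}-e_i\}$.
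\item If $i$ has positive depth, then $|A_i|=2$ and we take either point. Then $A_i=\{e_i,2b_i-e_i\}$ with $b_i\in A_{f(i)}$.
\end{itemize}
By induction on the depth, $A$ lies in the group generated by $e_0,\dots,e_n$. So these vectors form a basis of $M$. In this basis, the classes of depth $0$ span a join of points, segments and simplices $K_k$. If the other classes are added in order of increasing depth, each addition is the suspension at $b_i$.
\end{proof}

\begin{lem}\label{lem:unimodular}
If $\Delta$ is admissible, then every positive definite form $Q$ induces a unimodular triangulation.
\end{lem}

\begin{proof}
Let $\sigma\subset\Delta$ be a full dimensional lattice polytope whose only lattice points are its vertices. We show that $\sigma$ is a unimodular simplex. No two of its vertices are congruent modulo $2$, so it is a simplex with one vertex in each parity class.

We now argue by induction using Proposition \ref{prop:list}. Points and segments are clear. For $\Delta=K_k$, we have $\sigma\ne K_k$, so some $e_j$ is a vertex of $\sigma$. One of $e_{j-1}$ and $2e_j-e_{j-1}$ is also a vertex, hence $e_{j-1}\in\Z\sigma$. Going round the cycle gives $\Z\sigma=\Z^k$. In a join, $\sigma$ is a join of simplices of the same kind in the factors. In a suspension, it is a pyramid of height $1$ over such a simplex.
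\end{proof}

\section{Almost torically maximal hypersurfaces}\label{sec:main}

Let $\Delta$ be admissible of dimension $n\ge3$. We take $Q(m)=|m|^2$ in \eqref{eq:flow}, and denote by $\tau$ the induced unimodular triangulation. Let $w\in M$ be the sum of the vertices of a maximal simplex of $\tau$. Its residue modulo $2M$ does not depend on the simplex. We orient $\R\T$ by the form
$$\omega=x^w\,\frac{dz_0}{z_0}\wedge\dots\wedge\frac{dz_n}{z_n}.$$

Let $F$ be a facet of $\Delta$, and let $h:M\to\Z$ be the primitive linear form which vanishes on $F$ and is non-negative on $\Delta$. Some maximal simplex of $\tau$ has $n$ vertices in $F$, and $h=1$ at its last vertex. So $h(w)$ is odd, and $\omega$ has even order $h(w)-1$ along the divisor of $U$ given by $F$. The orientation therefore extends to the real part of the union of the orbits of $U$ of codimension at most $1$.

Let $V\subset M\otimes\R$ be the complement of the linear spans of the faces of $\Delta$ of dimension at most $n-2$. It is connected, and for $P\in\cN(\Delta)$ the map
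$$\Phi_P:\ \Phi_P^{-1}(V)\cap\R U\to V$$
is a proper map of oriented manifolds. We denote its degree by $d(P)$. These maps form a proper family over $\cN(\Delta)$, so $d$ is constant on each component of $\cN(\Delta)$. A regular point $x\in\R\T$ counts with the sign of
\begin{equation}\label{eq:sign}
x^w\det\Big(\sum_{m\in A}c_mx^m\,mm^T\Big).
\end{equation}
Lemma \ref{lem:finite} and \eqref{eq:real} give
\begin{equation}\label{eq:degree}
|d(P)|\le\Vol(\Delta),\qquad\text{and equality implies }P\in\cM(\Delta).
\end{equation}

\begin{prop}\label{prop:exist}
There is a component $\cC$ of $\cN(\Delta)$ such that, for every $P$ with positive coefficients, $P_t\in\cC$ for all large $t$. On $\cC$ we have $d=\Vol(\Delta)$. In particular $\cC\subset\cM(\Delta)$.
\end{prop}

\begin{proof}
The complement of $\cN(\Delta)$ is the real zero set of the principal $A$-determinant, that is, of the resultant of the components of $\Phi_P$. Its Newton polytope is the secondary polytope of $A$ \cite[Chapter 10, Theorem 1.4]{GKZ}. So when it is evaluated at $P_t$, the monomial corresponding to $\tau$ dominates as $t\to\infty$, uniformly for $P$ in a compact subset of $\R_{>0}^A$. Applying this to segments in $\R^A_{>0}$ proves the first assertion.

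Fix $P$ with positive coefficients, and a real vector $u$ whose coordinates are non-zero in each of the bases $\sigma\in\tau$. Then $u\in V$. For each $\sigma$, the limit map in \eqref{eq:limit} takes the value $u$ at a real regular point. Hence for large $t$ there is a real regular point $x_\sigma(t)$ with $\Phi_{P_t}(x_\sigma(t))=u$.

For the limit map, \eqref{eq:sign} becomes $x^w\prod_{m\in\sigma}c_mx^m$. This is positive, since $w\equiv\sum_{m\in\sigma}m$ modulo $2M$. So $x_\sigma(t)$ counts positively. These points are distinct for large $t$, because $t^{-1}\log|x_\sigma(t)|\to\ell_\sigma$. There are $\Vol(\Delta)$ of them, so they exhaust the fibre, and $d(P_t)=\Vol(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytopes}]
Conditions (2) and (3) are equivalent by Proposition \ref{prop:list}, and (2) implies (1) by Proposition \ref{prop:exist}.

Now let $\Delta$ be any polytope satisfying (1), and choose $Q$ as in Lemma \ref{lem:generic}. The set $\cM(\Delta)$ is non-empty, and it is open by Proposition \ref{prop:chambers}. By Proposition \ref{prop:flow} it contains a polynomial $P$ with no zero coefficient such that $P_t\in\cM(\Delta)$ for all $t\ge0$. Proposition \ref{prop:necessary} then gives (2).
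\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The substitutions in the statement form the group $\Hom(M,\pm1)$, and they preserve $\cM(\Delta)$. The residues of the parity classes are a basis of $M/2M$, so these substitutions are exactly the maps $P\mapsto P^S$.

By Propositions \ref{prop:flow} and \ref{prop:necessary}, almost every $P\in\cM(\Delta)$ has non-zero coefficients of constant sign on each parity class, and its forward trajectory stays in $\cM(\Delta)$. For such a $P$, some $P^S$ has positive coefficients, and then $P^S\in\cC$ by Proposition \ref{prop:exist}. Together with Proposition \ref{prop:chambers}, this shows that $\cM(\Delta)$ is the union of the images of $\cC$ under the substitutions.

It remains to prove that no coefficient vanishes on $\cC$. Indeed, all coefficients are then positive on $\cC$, and its $2^{n+1}$ images are distinct. Suppose that $c_m=0$ for some $P\in\cC$. If the parity class of $m$ had a second point, then on a non-empty open subset of $\cC$ this class would carry coefficients of both signs, contrary to the above. So $\{m\}$ is a parity class. Let $\varepsilon\in\Hom(M,\pm1)$ be equal to $-1$ on this class and to $1$ on the others. The involution $x\mapsto\varepsilon x$ preserves $\Phi_P$ and changes $\omega$ into $-\omega$. Hence $d(P)=0$, which contradicts Proposition \ref{prop:exist}.

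The topological type is constant on $\cC$ by Ehresmann's theorem, applied in a toric resolution to the union of the toric boundary and the closure of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}]
We have $d(P^S)=(-1)^{|S|}d(P)$. So by \eqref{eq:degree} and Theorem \ref{thm:unique}, $P\in\cM(\Delta)$ if and only if $|d(P)|=\Vol(\Delta)$. The first assertion thus follows from the formula
\begin{equation}\label{eq:euler}
d(P)=\sum_S(-1)^{|S|}\big(1-\chi(N_S)\big),
\end{equation}
which we now prove.

Choose a regular value $u=(1,b)$ of $\Phi_P$ with $b$ in the interior of $\Delta$. It is not in the span of any proper face, so all its preimages are in $\T$. Consider the orthant of $\R\T$ on which $x^m<0$ exactly for $m\in\bigcup_{i\in S}A_i$. There $x^w$ has sign $(-1)^{|S|}$, and $\Phi_P$ is identified with $\Phi_{P^S}$ on the positive orthant. The preimages of $u$ in this orthant correspond to the critical points with positive value of
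$$\phi(\xi)=e^{-\langle b,\xi\rangle}P^S(e^\xi),\qquad\xi\in\R^n.$$
After the linear change $(1,m)\mapsto(1,m-b)$, the matrix in \eqref{eq:sign} at such a point is block diagonal. Its blocks are $1$ and a positive multiple of the Hessian of $\phi$. A critical point of index $j$ therefore contributes $(-1)^{|S|+j}$ to $d(P)$.

The function $\|\nabla\phi(\xi)\|/\max_{m\in A}e^{\langle m-b,\xi\rangle}$ extends continuously to the closure of $\R^n_{>0}$ in $\Tor(\Delta)$. It has no zero on the toric boundary, where $\Phi_{P^S}$ is never a multiple of $u$. Hence $\|\nabla\phi\|\to\infty$ at infinity, and Morse theory applies. Up to homotopy, $\R^n$ is obtained from $\{\phi\le0\}\cong N_S$ by attaching one cell for each critical point with positive value. So $\sum(-1)^j=1-\chi(N_S)$, which proves \eqref{eq:euler}.

For the last assertion, let $\beta_*$ and $\tilde\beta_*$ denote the sums of the ordinary and of the reduced $\Z/2\Z$ Betti numbers. By Theorem \ref{thm:unique} we may take $P=\sum e^{-t|m|^2}z^m$ with $t$ large. Each monomial then exceeds the sum of all the others somewhere on $\R^n_{>0}$, so $N_S\ne\emptyset$ for $S\ne\emptyset$. In \eqref{eq:euler}, the empty set contributes $1$ and the full set contributes $0$. Therefore
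$$\sum_{\emptyset\ne S\subsetneq\{0,\dots,n\}}\tilde\beta_*(N_S)\ge\Vol(\Delta)-1.$$
The $2^n-1$ complementary pairs $\{S,S'\}$ in this sum correspond to the orthants of $(\R^*)^n$ other than the positive one. The part of $\R X$ in such an orthant is homeomorphic to $N_S\cap N_{S'}$, while $N_S\cup N_{S'}=\R^n_{>0}$. By the Mayer--Vietoris sequence,
$$\beta_*(N_S\cap N_{S'})=1+\tilde\beta_*(N_S)+\tilde\beta_*(N_{S'}).$$
Summing over the pairs gives $\beta_*(\R X)\ge\Vol(\Delta)+2^n-2$.

On the complex side, the pair $((\C^*)^n,X)$ is $(n-1)$-connected \cite{Oka}, so the $j$-th Betti number of $X$ is $\binom nj$ for $j\le n-2$. The affine variety $X$ has no homology above degree $n-1$, and $\chi(X)=(-1)^{n-1}\Vol(\Delta)$ by \cite{Kho}. Its middle Betti number is thus $\Vol(\Delta)+n-1$, and $\beta_*(X)=\Vol(\Delta)+2^n-2$. The Smith--Thom inequality $\beta_*(\R X)\le\beta_*(X)$ finishes the proof.
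\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
If $\Delta$ is a unimodular simplex, then $\overline X$ is a hyperplane in $\CP^n$. Assume that it is not. By transversality, $\overline X$ is non-singular in codimension $1$. For a face $F$ of dimension $n-2\ge1$, it meets the orbit of $F$ in a non-empty set of codimension $2$ in $\overline X$. Along this set, $\overline X$ is locally the product of a manifold with the toric surface defined by the image of the cone $\R_{\ge0}\Delta$ modulo the span of $F$. It suffices to find $F$ for which this plane cone is not unimodular. We use Theorem \ref{thm:polytopes}(3).

Suppose that $\Delta$ is the suspension of $\Delta'$ at $b$. Take a facet $F$ of $\Delta'$ at lattice distance $r\ge1$ from $b$. Then $F$ is a face of $\Delta$, and the primitive generators of the cone are $(r,1)$ and $(r,-1)$.

Otherwise $\Delta$ is a simplex, and one of its join factors is either a segment of length $k\ge2$ or some $K_k$. In the first case, let $F$ be spanned by all vertices except the ends of this segment. The generators are then $(1,0)$ and $(1,k)$. In the second case, let $F$ be spanned by all vertices except $2e_2-e_1$ and $2e_3-e_2$. The quotient lattice has basis $e_1,e_2$, with $e_3=2^{k-2}e_1$, and the generators are $(-1,2)$ and $(2^{k-1},-1)$.

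The three determinants have absolute values $2r$, $k$ and $2^k-1$, all greater than $1$.
\end{proof}

\section{An almost torically maximal K3 surface}\label{sec:example}

We finish with a family in which total reality can be checked by hand. For $n\ge3$ and $c\in\R$, let $X_c\subset(\C^*)^n$ be defined by
$$\sum_{i=1}^n\Big(z_i+\frac1{z_i}\Big)=c.$$
Its Newton polytope is the cross-polytope, which is obtained from a point by $n$ suspensions and has lattice volume $2^n$. All proper faces are unimodular simplices, so $X_c$ is torically non-singular unless $c\in\{2n,2n-4,\dots,-2n\}$. Outside these values and for $n=3$, its closure is a K3 surface with $12$ nodes, one for each edge of the octahedron.

\begin{prop}
The hypersurface $X_c$ is almost torically maximal if and only if $|c|>2n$.
\end{prop}

\begin{proof}
Using $z\mapsto-z$, we may assume that $c\ge0$. Suppose that $c>2n$, and let $u\in\R^n$ be generic. For $\varepsilon\in\{\pm1\}^n$ and $s\in\R^*$, put
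$$z_i=su_i+\varepsilon_i\sqrt{1+s^2u_i^2},$$
so that $z_i-z_i^{-1}=2su_i$. This real point lies in $\gamma_{X_c}^{-1}([u])$ if and only if
$$2\sum_{i=1}^n\varepsilon_i\sqrt{1+s^2u_i^2}=c.$$
The left-hand side is less than $c$ at $s=0$. For the $2^{n-1}$ choices of $\varepsilon$ with $\sum\varepsilon_i|u_i|>0$, it tends to $+\infty$ as $s\to\pm\infty$. We obtain $2^n$ distinct real points, which make up the whole fibre.

Conversely, if $X_c$ is almost torically maximal, then $c+\sum(z_i+z_i^{-1})$ lies in $\cC$ by Theorem \ref{thm:unique}. Write the elements of $\cC$ as $c_0+\sum(a_iz_i+b_iz_i^{-1})$. The function $c_0-2\sum\sqrt{a_ib_i}$ has no zero on $\cC$, since a zero would give the singular point $z_i=-\sqrt{b_i/a_i}$. It is positive at $\sum e^{-t|m|^2}z^m$ for large $t$, hence on all of $\cC$. Thus $c>2n$.
\end{proof}

\begin{rem}
Let $f$ be a non-constant real polynomial with $f(0)\neq0$. Theorem \ref{thm:unique}, applied to the join of a segment and $n-1$ points, shows that $z_1+\dots+z_{n-1}+f(z_n)=0$ is almost torically maximal if and only if the roots of $f$ are simple, real and of the same sign. For $n=3$ and $f=az_3^2+z_3+1$ this is the example of \cite[Section 4]{BMRS}, and the range $0<a<\frac14$ found there is exact.

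Suspending a segment of length $g+1$ a total of $n-1$ times gives an admissible polytope with $g$ interior lattice points. So for each $n\ge3$ there are almost torically maximal hypersurfaces of every geometric genus.
\end{rem}

\end{document}
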